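\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\samp}{sc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\scz}{\samp_{\varepsilon,\delta}}
\newcommand{\epz}{\varepsilon}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\db}{\mathcal{D}}
\newcommand{\avgdb}{\overline{\db}}
\newcommand{\quer}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\renewcommand{\Pr}{\mathbb{P}}

\title{A Short Proof of the Gaussian Width Lower Bound\\ for Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kattis and Nikolov [SoCG 2017] gave a lower bound on the sample complexity of a workload of linear queries under approximate differential privacy, in terms of the Gaussian mean width of its sensitivity polytope. Their proof combines a lower bound for the cube with several deep theorems of asymptotic convex geometry. We give a direct proof which needs none of these. Its main ingredients are group privacy and the fact that uncorrelated jointly Gaussian vectors are independent. The proof loses no logarithmic factors, and its bound for query release is linear in the width rather than quadratic. We also correct the range of $\delta$ in the original statement.
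\end{abstract}

\section{Introduction}

A private algorithm can estimate statistics accurately only when it has enough data, and how much is enough depends on the statistics. Kattis and Nikolov~\cite{KN} related this amount, for linear queries, to the Gaussian mean width of a convex body determined by the queries. This paper gives an elementary proof of their theorem.

A \emph{database} $\db$ is a multiset of elements of a finite universe $\uni$. Two databases are \emph{neighboring} if one is obtained by adding an element to the other.

\begin{defn}[\cite{DMNS}]
An algorithm $\alg$ is \emph{$(\epz,\delta)$-differentially private} if $\Pr[\alg(\db)\in E]\le e^{\epz}\Pr[\alg(\db')\in E]+\delta$ for all neighboring $\db,\db'$ and all measurable sets $E$.
\end{defn}

A \emph{workload} of $m$ linear queries is a map $\quer\colon\uni\to[0,1]^m$. As in~\cite{KN}, an algorithm must be accurate on all databases of size at most $n$. The true answer on each of them is $\quer(\db)=\frac1n\sum_{e\in\db}\quer(e)$, which is the normalization used in the reductions of~\cite{KN}. (Section~\ref{sect:query} also treats size exactly $n$.) The \emph{sample complexity} $\scz(\quer,\alpha)$ is the least $n$ for which some $(\epz,\delta)$-differentially private $\alg$ has $\frac1m\E\|\alg(\db)-\quer(\db)\|_2^2\le\alpha^2$ on all these databases.

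\begin{defn}
The \emph{sensitivity polytope} of $\quer$ is $K=\conv\{\pm\quer(e):e\in\uni\}$. The \emph{support function} of a compact set $S\subset\R^m$ is $h_S(y)=\max_{x\in S}\ip{x}{y}$, and its \emph{Gaussian mean width} is $\ell^*(S)=\E\,h_S(g)$, where $g\sim N(0,I_m)$.
\end{defn}

Write $\sigma=(0.5\sqrt\epz+\sqrt{2\log(1/\delta)})/\epz$. With $n$ standing for the sample complexity in question, we consider the parameter range
\begin{equation}\label{eq:range}
\epz=O(1),\qquad 2^{-O(\epz\alpha n)}\le\delta\le\min\{1/2,\;n^{-1-\Omega(1)}\}.
\end{equation}
The constant $C$ and the implied constants below depend only on the constants hidden in the hypotheses.

\begin{theorem}\label{thm:main}
Let $\quer$ be a workload of $m$ linear queries with sensitivity polytope $K$. If \eqref{eq:range} holds and $\alpha\le\ell^*(K)/(Cm)$, then
\[
\scz(\quer,\alpha)=O\left(\min\Bigl\{\frac{\sigma\ell^*(K)}{\sqrt m\,\alpha^2},\frac{\sigma\sqrt m}{\alpha}\Bigr\}\right),
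\qquad
\scz(\quer,\alpha)=\Omega\left(\frac{\sigma\ell^*(K)}{\sqrt m\,\alpha}\right).
\]
The upper bound is attained in time polynomial in $m$, $n$ and $|\uni|$. In particular, if $\ell^*(K)=\Omega(m)$, then $\scz(\quer,\alpha)=\Theta(\sigma\sqrt m/\alpha)$ for all $\alpha\le1/C$.
\end{theorem}

The lower bound in \cite[Theorem~1]{KN} is $\Omega\bigl(\sigma\ell^*(K)^2/(m^{3/2}(\log 2m)^4\alpha)\bigr)$, for $\alpha\le\ell^*(K)/(Cm(\log2m)^2)$. Since $\ell^*(K)\le m$, Theorem~\ref{thm:main} gives a larger bound on a longer interval of $\alpha$.

One hypothesis differs from the original. The lower limit on $\delta$ is printed in~\cite{KN} as $2^{-\Omega(n)}$. For fixed $\epz$ and $\alpha$ this agrees with \eqref{eq:range}. If its constant is read as independent of $\epz\alpha$, however, the printed theorem is false, even for one counting query. Section~\ref{sect:delta} gives the counterexample. It also shows that our proof yields the printed inequality for all $\delta$ down to the point where this counterexample takes over.

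In the \emph{mean point problem} for a compact set $S\subset\R^m$, the database consists of at most $n$ points of $S$, and the target is $\avgdb=\frac1n\sum_{x\in\db}x$. We define $\scz(S,\alpha)$ as before, with the requirement $\E\|\alg(\db)-\avgdb\|_2^2\le\alpha^2$.

\begin{theorem}\label{thm:meanpt}
Let $K$ be a symmetric convex body in the Euclidean unit ball $B_2^m$. If \eqref{eq:range} holds and $\alpha\le\ell^*(K)/(C\sqrt m)$, then
\[
\scz(K,\alpha)=O\left(\min\Bigl\{\frac{\sigma\ell^*(K)}{\alpha^2},\frac{\sigma\sqrt m}{\alpha}\Bigr\}\right),
\qquad
\scz(K,\alpha)=\Omega\left(\frac{\sigma\ell^*(K)}{\alpha}\right).
\]
In particular, if $\ell^*(K)=\Omega(\sqrt m)$, then $\scz(K,\alpha)=\Theta(\sigma\sqrt m/\alpha)$ for all $\alpha\le1/C$.
\end{theorem}

This removes a factor $(\log2m)^2$ from both the lower bound and the range of $\alpha$ in \cite[Theorem~2]{KN}.

The idea of the proof is to build the hard database out of the definition of $\ell^*$. Take independent standard Gaussian vectors $\theta,z_1,\dots,z_N$, and let the $i$-th record be the point of $S$ that lies farthest in the direction $\theta+z_i$. Each record has expected inner product exactly $\ell^*(S)/\sqrt2$ with $\theta$, so an accurate answer is correlated with $\theta$ too. But no function of the records can correlate more with $\theta$ than with $z_1+\dots+z_N$, and privacy limits the correlation with each $z_i$. Hence $N$ is large.

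\subsection{Prior Work}

The geometric study of private query release goes back to Hardt and Talwar~\cite{HT}. The upper bounds above are not new. They come from the Gaussian mechanism and from the projection mechanism of Nikolov, Talwar and Zhang~\cite{NTZ}, which was analyzed in terms of $\ell^*$ in~\cite{DNT}. For the stricter notion of concentrated privacy, B\l{}asiok et al.~\cite{BBNS} prove workload-specific lower bounds by packing.

The only earlier proof of the Gaussian width lower bound that we know is that of~\cite{KN}. It finds a ball in a projection of $K$, using Dvoretzky's criterion, the low $M^*$ estimate, the $MM^*$ estimate and an induction on dimension. It then applies the lower bound for the cube~\cite{BUV,SU}, and passes to query release by sampling and padding. That route also gives a form of the volume number theorem, which ours does not.

Our proof is a fingerprinting argument. The method was brought to privacy by Bun, Ullman and Vadhan~\cite{BUV}, and we follow the correlation analysis of Dwork et al.~\cite{DSSUV}. Identity~\eqref{eq:identity} below is a form of the Gaussian fingerprinting lemma, or of Stein's identity; see \cite{KLSU,CWZ}, and \cite{Nar} for the use of conjugate priors. Repeating records to gain the factor $\sqrt{\log(1/\delta)}/\epz$ is an idea of Steinke and Ullman~\cite{SU}. Closest in method are Lyu and Talwar~\cite{LT}, who fingerprint general point sets through exponential tilts and the divergence theorem, and obtain tight bounds for several specific workloads. In place of a tilt we use the maximizer of a randomly perturbed linear function, a device familiar from online learning~\cite{KV,ALST}. This choice makes the width appear exactly, and it lets us test the output against the Gaussians behind the records rather than against the records themselves.

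\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $s_+=\max\{s,0\}$. Logarithms are natural.

\subsection{Convex Geometry}

Let $S$ be compact with $0\in S$, and let $R=\max_{x\in S}\|x\|$ be attained at $x^*$. Taking expectations in $\ip{x^*}{g}_+\le h_S(g)\le R\|g\|$ gives
\begin{equation}\label{eq:width}
R/\sqrt{2\pi}\le\ell^*(S)\le R\sqrt m.
\end{equation}

\subsection{Group Privacy}

\begin{lemma}\label{lm:group}
Let $\alg$ be $(\epz,\delta)$-differentially private, and let $\phi$ map its outputs measurably to $[0,M]$. If $\db'$ is obtained by deleting $j$ elements of $\db$, then
\[
\E\,\phi(\alg(\db))\le e^{j\epz}\bigl(\E\,\phi(\alg(\db'))+j\delta M\bigr).
\]
\end{lemma}
\begin{proof}
For one deletion, apply the definition of privacy to the event $\{\phi>s\}$ and integrate over $s\in[0,M]$. Then iterate.
\end{proof}

\subsection{Known Bounds}

We include the standard proof of the upper bounds.

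\begin{theorem}[\cite{NTZ,DNT}]\label{thm:upper}
Let $K\subseteq B_2^m$ be compact, convex and symmetric, and let $\zeta\sim N(0,(2\sigma/n)^2I_m)$. Releasing the point $y\in K$ nearest to $\avgdb+\zeta$ is $(\epz,\delta)$-differentially private, and
\[
\E\|y-\avgdb\|^2\le\min\{4\sigma^2m/n^2,\;4\sigma\ell^*(K)/n\}.
\]
\end{theorem}
\begin{proof}
The log-likelihood ratio of $\avgdb+\zeta$ between two neighboring databases has law $N(\rho^2/2,\rho^2)$ for some $\rho\le1/(2\sigma)$. Except with probability $\delta$ it is at most $\rho^2/2+\rho\sqrt{2\log(1/\delta)}\le\epz$, which proves privacy. Since $\avgdb\in K$, the nearest point satisfies $\|y-\avgdb\|^2\le\ip{\zeta}{y-\avgdb}$. The right side is therefore at most $\min\{\|\zeta\|^2,2h_K(\zeta)\}$. Take expectations.
\end{proof}

\section{Gaussian Width Lower Bounds for Arbitrary Sets}

All our lower bounds follow from the next theorem, which assumes neither convexity nor symmetry.

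\begin{theorem}\label{thm:core}
Let $S\subset\R^m$ be compact, with $0\in S$, $R=\max_{x\in S}\|x\|>0$ and $w=\ell^*(S)$. Let $\alg$ be $(\epz,\delta)$-differentially private, with $\E\|\alg(\db)-\avgdb\|\le\alpha$ for every database of at most $n$ points of $S$. If $\alpha\le w/(10e^\epz\sqrt m)$ and $n\delta\le(20e^\epz)^{-2}$, then
\[
n\ge\frac{wt}{270\,e^\epz\epz\alpha},\qquad\text{where}\quad t=\min\Bigl\{\frac{w}{10R},\sqrt{\log\frac1{n\delta}}\Bigr\}.
\]
\end{theorem}

Every $\avgdb$ lies in $\conv S$, because $0\in S$. Moving the output to the nearest point of $\conv S$ thus harms neither accuracy nor privacy, so we assume that $\alg$ takes values in $\conv S$.

Set $k=\lceil t^2/(2\epz)\rceil$ and $N=\lceil n/k\rceil$, and write $n=k_1+\dots+k_N$ with integers $1\le k_i\le k$. Let $\theta,z_1,\dots,z_N\sim N(0,I_m)$ be independent, and define
\[
y_i=\theta+z_i,\qquad x_i=\operatorname*{arg\,max}_{x\in S}\ip{x}{y_i},
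\]
breaking ties lexicographically. Let $\db$ consist of $k_i$ copies of $x_i$ for each $i$, and let $a=\alg(\db)$. The two lemmas below bound the correlations $\E\ip{a}{z_i}$ from opposite sides.

\begin{lemma}[Accuracy]\label{lm:acc}
$\displaystyle\sum_{i=1}^N\E\ip{a}{z_i}\ge w/\sqrt2-\alpha\sqrt m$.
\end{lemma}
\begin{proof}
The centered vector $\theta-\sum_iz_i$ has covariance $I_m-I_m=0$ with each $y_j$. All these vectors are jointly Gaussian, so it is independent of $(y_1,\dots,y_N)$, and hence of $a$. Therefore
\begin{equation}\label{eq:identity}
\sum_{i=1}^N\E\ip{a}{z_i}=\E\ip{a}{\theta}.
\end{equation}
Likewise $\theta-z_i$ is independent of $y_i$, and hence of $x_i$. As $2\theta=y_i+(\theta-z_i)$ and $y_i\sim N(0,2I_m)$,
\[
\E\ip{x_i}{\theta}=\tfrac12\E\ip{x_i}{y_i}=\tfrac12\E\,h_S(y_i)=w/\sqrt2.
\]
Averaging gives $\E\ip{\avgdb}{\theta}=w/\sqrt2$. The accuracy guarantee holds conditionally on the Gaussians, so replacing $\avgdb$ by $a$ costs at most $\alpha\E\|\theta\|\le\alpha\sqrt m$.
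\end{proof}

\begin{lemma}[Privacy]\label{lm:priv}
For each $i$, $\displaystyle\E\ip{a}{z_i}\le t\Bigl(\alpha+\frac{k_iR}{n}\Bigr)+e^{k\epz}\bigl(\alpha e^{-t^2/2}+2k_i\delta w\bigr)$.
\end{lemma}
\begin{proof}
Let $\db'$ be $\db$ with its $i$-th block deleted, and let $b=\overline{\db'}=\avgdb-k_ix_i/n$. For $v\in\conv S$ put
\[
\phi(v)=\bigl(\ip{v-b}{z_i}-t\|v-b\|\bigr)_+ .
\]
Since $b$ is independent of $z_i$,
\[
\E\ip{a}{z_i}=\E\ip{a-b}{z_i}\le t\,\E\|a-b\|+\E\,\phi(a)\le t(\alpha+k_iR/n)+\E\,\phi(a).
\]
We have $0\le\phi\le h_S(z_i)+h_S(-z_i)$, and this upper bound has mean $2w$. Apply Lemma~\ref{lm:group} with the Gaussians fixed, and then average over them:
\[
\E\,\phi(a)\le e^{k\epz}\bigl(\E\,\phi(\alg(\db'))+2k_i\delta w\bigr).
\]
Finally, $u=\alg(\db')-b$ is independent of $z_i$. Given $u$, the variable $\ip{u}{z_i}$ is distributed as $\|u\|\xi$ with $\xi\sim N(0,1)$. So
\[
\E\,\phi(\alg(\db'))=\E\|u\|\cdot\E(\xi-t)_+\le\alpha\int_t^\infty se^{-s^2/2}\,ds=\alpha e^{-t^2/2}.\qedhere
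\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Sum Lemma~\ref{lm:priv} over $i$ and compare with Lemma~\ref{lm:acc}. Using $k\epz\le t^2/2+\epz$ and $N\le2\epz n/t^2+1$, we get
\[
\frac{w}{\sqrt2}\le\frac{2\epz\alpha n}{t^2}(t+e^\epz)+\alpha\sqrt m+\alpha e^\epz+tR+t\alpha+2n\delta e^{\epz+t^2/2}w.
\]
Each of the last five terms is at most $w/10$. For the first two of them this is the assumption on $\alpha$. For the next two it follows from the choice of $t$, since $\alpha\le R$ by \eqref{eq:width}. For the last, use $e^{t^2/2}\le(n\delta)^{-1/2}$ and the assumption on $n\delta$. The remaining term is therefore at least $w/5$. By \eqref{eq:width} we have $t\ge1/26$, so $t+e^\epz\le27e^\epz t$. Thus $w/5\le54e^\epz\epz\alpha n/t$.
\end{proof}

It remains to express this bound in the parameters of \eqref{eq:range}.

\begin{corr}\label{cor:asym}
Let $S$ and $\alg$ be as in the first two sentences of Theorem~\ref{thm:core}. Suppose that $\epz=O(1)$, that $\delta\le\min\{1/2,n^{-1-\gamma}\}$ for a constant $\gamma>0$, and that $\alpha\le w/(C\sqrt m)$. Then
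\begin{equation}\label{eq:min}
n=\Omega\left(\frac{w}{\epz\alpha}\min\Bigl\{\frac wR,\sqrt{\log(1/\delta)}\Bigr\}\right).
\end{equation}
If also $R\le1$ and $\delta\ge2^{-O(\epz\alpha n)}$, then $n=\Omega(\sigma w/\alpha)$.
\end{corr}
\begin{proof}
We first check that $n$ exceeds any prescribed constant once $C$ is large. Take $x\in S$ of norm $R$, and apply Lemma~\ref{lm:group} to $\{x\}$, the empty database, and $\phi(v)=\min\{\|v\|,R/n\}$. This gives $R/n-\alpha\le e^\epz(\alpha+\delta R/n)$; in fact the one-step inequality in its proof gives $R/n-\alpha\le e^\epz\alpha+\delta R/n$. Hence
\begin{equation}\label{eq:twopt}
n\ge\frac{R}{4e^\epz\alpha}\ge\frac{C}{4e^\epz}.
\end{equation}
So $n\delta\le n^{-\gamma}$ is small enough for Theorem~\ref{thm:core}. Since $\log\frac1{n\delta}\ge\frac{\gamma}{1+\gamma}\log\frac1\delta$, we obtain \eqref{eq:min}.

For the last claim, note that $\sigma=\Theta(\sqrt{\log(1/\delta)}/\epz)$. If the minimum in \eqref{eq:min} is its second term, we are done. Otherwise $\epz\alpha n=\Omega(w^2)$. We also have $\epz\alpha n=\Omega(\log(1/\delta))$ by assumption, and the geometric mean of these two bounds is the claim.
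\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meanpt}]
Use Theorem~\ref{thm:upper} for the upper bound, and Corollary~\ref{cor:asym} with $S=K$ for the lower bound.
\end{proof}

\section{From Mean Point to Query Release}\label{sect:query}

Because Theorem~\ref{thm:core} applies to finite sets, query release is a special case of it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\{0\}\cup\{\quer(e)/\sqrt m:e\in\uni\}\subseteq B_2^m$. An algorithm for $\quer$ solves the mean point problem for $S$ with the same $n$, error and privacy: discard the zeros, replace every other point by a fixed preimage in $\uni$, run the algorithm, and divide by $\sqrt m$. Since $h_S\ge0$, we have $h_K(g)\le\sqrt m\,(h_S(g)+h_S(-g))$, and so $\ell^*(S)\ge\ell^*(K)/(2\sqrt m)$. Corollary~\ref{cor:asym} now gives the lower bound.

The upper bound is Theorem~\ref{thm:upper} for $K/\sqrt m$. Its projection step is a convex quadratic program over the convex hull of $2|\uni|$ given points, so it takes polynomial time.
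\end{proof}

Suppose instead that accuracy is required only on databases of size exactly $n$. For the mean point problem, padding with zeros gives an algorithm in our sense which is $(2\epz,(1+e^\epz)\delta)$-private, so the same lower bounds hold for $n$ above a constant. For a workload, pad with a fixed element $e_0$, subtract $\quer(e_0)$, and use $S=\{(\quer(e)-\quer(e_0))/\sqrt m:e\in\uni\}$. Then $\ell^*(K)\le\sqrt{2m/\pi}+2\sqrt m\,\ell^*(S)$, so the lower bounds persist whenever $\ell^*(K)\ge\sqrt m$. Some such condition is necessary in this model, where constant queries need no data.

\section{The Range of $\delta$}\label{sect:delta}

The limit $\delta\ge2^{-\Omega(n)}$ in~\cite{KN} is inherited from Steinke and Ullman. They prove their bound for $\epz=1$ and $\alpha=1/10$ \cite[Theorem~3.1]{SU}, and reach other parameters by a reduction which replaces $n$ with $\Theta(\epz\alpha n)$ \cite[Fact~2.3]{SU}. Carrying the limit through that reduction gives the one in \eqref{eq:range}.

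The factor $\epz\alpha$ cannot simply be dropped. Let $\uni=\{0,1\}^m$ and $\quer(e)=e$, so that $\ell^*(K)=\Theta(m)$. Adding Laplace noise of scale $m/(\epz n)$ to each answer is $(\epz,0)$-private~\cite{DMNS}, so $\scz(\quer,\alpha)=O(m/(\epz\alpha))$ for every $\delta$. Take $\epz=1$ and $\delta=\alpha^4$ with $\alpha$ small. By \eqref{eq:twopt}, the sample complexity $n$ lies between $\Omega(1/\alpha)$ and $O(m/\alpha)$, so $2^{-\Omega(n)}\le\delta\le n^{-2}$. Yet the printed lower bound has order $\sqrt{m\log(1/\delta)}/((\log2m)^4\alpha)$. It is therefore false when $\log(1/\delta)\gg m(\log2m)^8$. The printed claim $\Theta(\sigma\sqrt m/\alpha)$ is false when $\log(1/\delta)\gg m$.

Up to these thresholds, the printed bounds follow from our proof with no reference to $\epz\alpha n$. Indeed, \eqref{eq:min} assumes no lower limit on $\delta$, and for every workload it gives
\[
\scz(\quer,\alpha)=\Omega\left(\frac{\ell^*(K)}{\sqrt m\,\epz\alpha}\min\Bigl\{\frac{\ell^*(K)}{\sqrt m},\sqrt{\log(1/\delta)}\Bigr\}\right).
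\]
This implies the printed lower bound whenever $\log(1/\delta)=O(m(\log2m)^8)$. It implies the printed claim for $\ell^*(K)=\Omega(m)$ whenever $\log(1/\delta)=O(m)$.

The mean point problem behaves in the same way. There \eqref{eq:min} implies the bound of \cite[Theorem~2]{KN} whenever $\log(1/\delta)=O((w/R)^2(\log2m)^4)$. Beyond this threshold, that bound fails for a slightly thickened unit ball of dimension $d\le m$. For such a body $(w/R)^2=\Theta(d)$, and Laplace noise in $d$ coordinates needs only $n=O(d/(\epz\alpha))$.

\end{document}
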